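\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Absolute continuity for leaky wires]{A short proof of absolute
continuity for periodically modulated leaky wires in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exner and Frank showed that the Laplacian in $\R^3$ with a bounded
periodic singular interaction on a line, or on a periodic row of lines,
has purely absolutely continuous spectrum. We give a short proof of both
results. Given a compact null set of energies, we estimate the resolvent
on functions whose Fourier transform avoids a corresponding null set of
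momenta. The argument needs no fiber Hamiltonians, no weighted spaces and
no analysis of embedded eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

A particle in a periodic medium is expected to propagate, so the spectrum
of its Hamiltonian should be absolutely continuous. When the period cell
is compact, the usual proof is that of Thomas \cite{T}, who made the
quasi-momentum complex. A leaky wire, described formally by
$-\Delta+\sigma\delta_\Gamma$ with a line $\Gamma\subset\R^3$ and a
periodic coupling $\sigma$, has an unbounded cell. Its fiber Hamiltonians
have continuous spectrum and may have infinitely many embedded
eigenvalues.

A method for unbounded cells was developed by Filonov and Klopp
\cite{FiKl} for regular potentials, and by Frank and Shterenberg
\cite{FrSh,Fr} for periodic boundary conditions. It combines Thomas' idea
with a limiting absorption principle for the fiber Hamiltonians. Exner and
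Frank \cite{EFr} settled the case of the wire along these lines. They
construct the fiber Hamiltonians, prove completeness of their wave
operators, obtain limiting absorption in weighted spaces by analytic
Fredholm theory, characterize the eigenfunctions, complexify, and conclude
by two arguments from \cite{Fr}. We know of no other proof of their
theorem. For bounded potentials supported in a cylinder, a different
approach was found recently in \cite{BDKMY}. It yields the analytic
variation of the embedded eigenvalues, by means of Dirichlet-to-Neumann
maps.

Our aim is to show that the spectral analysis of the fiber Hamiltonians
can be left out. We fix a compact null set $N$ of energies \emph{first},
and only then choose a dense set of test functions. These have no free
energy near $N$, so the free resolvent is trivially bounded on them. They
also avoid the momenta at which the one-dimensional operator in
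Kre\u\i n's formula degenerates at an energy in $N$. It remains to see
that such momenta form a null set, and this follows from one inequality
for the symbol and a finite determinant.

Two ideas are taken over from the earlier proofs: the complex
quasi-momentum of \cite{T}, used for the wire in \cite{EFr}, and an
elementary lemma of \cite{FiKl} on zeros of analytic functions, whose
proof we repeat. The finite-rank modification that produces the
determinant is a standard device of Fredholm theory. From \cite{EFr} we
use as input only the definition of the operators.

In Section~\ref{sec:main} we state the theorem and reduce it to a
proposition, which is proved in Section~\ref{sec:exc}.
Section~\ref{sec:second} treats the row of lines. Section~\ref{sec:neg},
which is not needed for absolute continuity, recovers the band structure
of the negative spectrum. We do not revisit the scattering theory of
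\cite{EFr}.

\section{Main result}\label{sec:main}

\subsection{Description of the result}\label{sec:descr}
We write points of $\R^3$ as $(x,y)\in\R\times\R^2$ and let $\Gamma$ be
the $x$-axis. Throughout, $\sigma\in L_\infty(\R)$ is real-valued and
$2\pi$-periodic. Let $R_0(z)$ be the resolvent of $H_0=-\Delta$ in
$L_2(\R^3)$, and let $\gamma:H^2(\R^3)\to L_2(\R)$ be the bounded operator
of restriction to $\Gamma$. For $z\in\C\setminus[0,\infty)$ let $T(z)$ be
the Fourier multiplier in $L_2(\R)$, on its maximal domain, with symbol
\[
t(z,\xi):=\frac1{4\pi}\log(\xi^2-z)-\varsigma .
\]
Here the logarithm is the principal one and
$\varsigma=(\log2+\psi(1))/2\pi$, where $-\psi(1)$ is Euler's constant.
The Hamiltonian is defined in \cite[Sec.~3.1]{EFr}, following
\cite{Po,EKo}, as the self-adjoint operator $H$ with resolvent
\begin{equation}\label{eq:krein}
R(z)=R_0(z)+(\gamma R_0(\bar z))^*\,(T(z)+\sigma)^{-1}\,\gamma R_0(z)
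\end{equation}
at every $z\in\C\setminus[0,\infty)$ where $T(z)+\sigma$ is invertible.
(Inverses are always understood to be bounded.) It corresponds to the
boundary condition $u(x,y)\sim(-\log|y|+2\pi\sigma(x))\,g(x)$ as $y\to0$.

\begin{theorem}[Exner--Frank]\label{thm:ac}
The operator $H$ has purely absolutely continuous spectrum.
\end{theorem}

Formula \eqref{eq:krein} holds for every $z$ in the upper half-plane
$\C_+$. Indeed, $\im t(z,\xi)<0$, and $\re t(z,\xi)\to+\infty$ as
$|\xi|\to\infty$. For small $s>0$ the function
$s(\re t-\|\sigma\|_\infty)-\im t$ of $\xi$ therefore has a positive lower
bound. So do the real parts of $(s+i)(T(z)+\sigma)$ and of its adjoint,
which gives invertibility.

\subsection{Direct integral decomposition}
We decompose only the one-dimensional operator $T(z)+\sigma$. The unitary
map $g\mapsto(\hat g(n+k))_{n\in\Z}$, $k\in[0,1)$, turns it into the
direct integral of the operators
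\begin{equation}\label{eq:M}
M(z,k):=\diag\big(t(z,n+k)\big)_{n\in\Z}+S\qquad\text{in }\ell_2(\Z).
\end{equation}
Here $S$ is convolution with the Fourier coefficients of $\sigma$, so
$S=S^*$ and $\|S\|=\|\sigma\|_\infty$. We use \eqref{eq:M} for all
$k\in\R$. For $z\in\C_+$ the operator $M(z,k)$ is invertible, by the
argument just given, and a shift of the index shows that
$\|M(z,k)^{-1}\|$ is $1$-periodic in $k$. Hence
\begin{equation}\label{eq:local}
\|(T(z)+\sigma)^{-1}g\|\le\sup_{k\in L}\|M(z,k)^{-1}\|\,\|g\|
\qquad\text{if $\hat g$ vanishes outside }L\subset\R.
\end{equation}

We call $(\lambda,k)\in\R^2$ \emph{regular} if it has a neighbourhood $U$
in $\C\times\R$ such that $\|M^{-1}\|$ is bounded on
$U\cap(\C_+\times\R)$. The \emph{exceptional momenta} of a set
$N\subset\R$ are
\[
K(N):=\{k\in\R:\ (\lambda,k)\text{ is not regular for some }\lambda\in N\}.
\]

\begin{proposition}\label{prop:exc}
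If $N\subset\R$ is compact and has Lebesgue measure zero, then $K(N)$ is
closed and has Lebesgue measure zero.
\end{proposition}

\subsection{Reduction to the exceptional momenta}\label{sec:red}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
Let $E$ be the spectral measure of $H$. By inner regularity it is enough
to show that $E(N)=0$ for every compact null set $N$. By
Proposition~\ref{prop:exc} and polar coordinates,
\[
X:=\{(\xi,p)\in\R\times\R^2:\ \xi\in K(N)\ \text{ or }\ \xi^2+|p|^2\in N\}
\]
is a closed null set. Thus the functions $f$ with
$\hat f\in C_0^\infty(\R^3\setminus X)$ are dense in $L_2(\R^3)$. Fix such
an $f$, and let $L$ be the projection of the support of $\hat f$ onto the
$\xi$-axis.

Let $z=\lambda+i\epsilon$ with $\lambda\in N$ and $\epsilon>0$. On the
support of $\hat f$ the function $\xi^2+|p|^2$ keeps a positive distance
from $N$. Hence $R_0(z)f$ and $R_0(\bar z)f$ are bounded in $H^2(\R^3)$,
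uniformly in $z$. The Fourier transform of $\gamma R_0(z)f$ is
\[
\frac1{2\pi}\int_{\R^2}\frac{\hat f(\xi,p)}{\xi^2+|p|^2-z}\,dp,
\]
which vanishes outside $L$. Since $N\times L$ is a compact set of regular
points, there is an $\epsilon_0>0$ such that $\|M(z,k)^{-1}\|$ is bounded
for $\lambda\in N$, $k\in L$ and $\epsilon\le\epsilon_0$. Now
\eqref{eq:krein} and \eqref{eq:local} give $|(R(z)f,f)|\le C$ for these
$z$. The measure $\mu:=(E(\cdot)f,f)$ therefore satisfies
\[
\mu([\lambda-\epsilon,\lambda+\epsilon])
\le2\epsilon\,\im(R(\lambda+i\epsilon)f,f)\le2C\epsilon,
\qquad\lambda\in N,\ 0<\epsilon\le\epsilon_0 .
\]
Covering $N$ by intervals that meet $N$ and have arbitrarily small total
length, we get $\mu(N)=0$. So $E(N)f=0$ for a dense set of $f$.
\end{proof}

\section{The exceptional momenta}\label{sec:exc}

\subsection{Auxiliary material}
The next lemma and its proof are due to Filonov and Klopp
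\cite[Sec.~6]{FiKl}.

\begin{lemma}\label{lem:zeros}
Let $U,V\subset\R$ be open intervals and let $h:U\times V\to\C$ be
real-analytic, with $h(\lambda,\cdot)\not\equiv0$ for each $\lambda\in U$.
If $N$ is a null set, then so is
$\{k\in V: h(\lambda,k)=0\text{ for some }\lambda\in N\cap U\}$.
\end{lemma}

\begin{proof}
Passing to $|h|^2$ we may take $h$ real. At each zero of $h$ there is a
$j\ge0$ with $\partial_k^jh=0\ne\partial_k^{j+1}h$. By the implicit
function theorem, the set where this holds for a given $j$ is covered by
countably many $C^1$ graphs $k=\varphi(\lambda)$. Each $\varphi$ maps null
sets to null sets.
\end{proof}

\subsection{Complexification}
Fix $(\lambda_0,k_0)\in\R^2$ such that
\begin{equation}\label{eq:nonthr}
k_0\notin\Z,\qquad(n+k_0)^2\ne\lambda_0\quad\text{for all }n\in\Z,
\end{equation}
and consider the convex set
\[
W:=\{(z,k)\in\C^2:\ |z-\lambda_0|<\delta,\ |\re k-k_0|<\delta\}.
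\]

\begin{lemma}\label{lem:symbol}
For small $\delta>0$ there are holomorphic functions $t_n$ on $W$,
$n\in\Z$, which equal $t(z,n+k)$ for $z\in\C_+$, $k\in\R$, and satisfy
\begin{equation}\label{eq:growth}
\re t_n(z,k)\ge\frac1{2\pi}\log(1+|n+k|)-C,\qquad n\in\Z,\ (z,k)\in W.
\end{equation}
Their first derivatives are bounded on bounded subsets of $W$, uniformly
in $n$.
\end{lemma}

\begin{proof}
With either choice of the root, put
\[
w_n:=(n+k)^2-z=(n+k-\sqrt z)(n+k+\sqrt z).
\]
Since $\sqrt{\lambda_0}$ is real or purely imaginary, \eqref{eq:nonthr}
implies $k_0\pm\re\sqrt{\lambda_0}\notin\Z$. For small $\delta$ the real
parts of both factors are therefore bounded away from zero on $W$,
uniformly in $n$. As $\sqrt z$ is bounded, it follows that
$|w_n|\ge c(1+|n+k|)^2$. Because $W$ is convex, the principal branch of
$\log w_n$ continues from $W\cap(\C_+\times\R)$ to $W$. Its real part is
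$\log|w_n|$, and its derivatives are $-1/w_n$ and $2(n+k)/w_n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exc}}\label{sec:det}
The set $K(N)$ is closed because the regular points form an open set and
$N$ is compact.

Take $W$ as in Lemma~\ref{lem:symbol} and extend $M$ to $W$ as
$\diag(t_n)+S$. By \eqref{eq:growth} there are a number $a>0$ and a
projection $P$ onto finitely many coordinates such that all diagonal
entries of $\diag(t_n)+aP$ have real part at least $\|S\|+1$, everywhere
on $W$. Moreover, these real parts tend to $+\infty$ as
$|\im k|\to\infty$, uniformly in $n$. By a Neumann series, $B:=M+aP$ is
invertible on all of $W$, and
\begin{equation}\label{eq:decay}
\|B(z,k)^{-1}\|\to0\qquad\text{as }|\im k|\to\infty .
\end{equation}
The bound on the derivatives of $t_n$ shows that $B-B(\lambda_0,k_0)$ is a
holomorphic family of bounded operators. Hence $B^{-1}$ is holomorphic on
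$W$.

We have $M=(I-aPB^{-1})B$. The first factor is block triangular with
respect to $P$ and $I-P$, so it is invertible wherever the finite
determinant
\[
h:=\det\big((I-aPB^{-1})|_{\operatorname{ran}P}\big)
\]
is nonzero. By continuity $M^{-1}$ is bounded near such a point. Thus
every real point of $W$ with $h\ne0$ is regular.

The function $h$ is holomorphic on $W$, and $h(\lambda,k)\to1$ as
$|\im k|\to\infty$ by \eqref{eq:decay}. So for no $\lambda$ does
$h(\lambda,\cdot)$ vanish identically on $(k_0-\delta,k_0+\delta)$. By
Lemma~\ref{lem:zeros}, the square $W\cap\R^2$ contributes a null set to
$K(N)$.

Countably many such squares cover the points satisfying
\eqref{eq:nonthr}. At the remaining points of $N\times\R$ we have
$k\in\Z$ or $(n+k)^2\in N$ for some $n$, and these $k$ also form a null
set. This proves the proposition, and with it Theorem~\ref{thm:ac}.\qed

\section{The second model: a periodic row of lines}\label{sec:second}

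\subsection{Description of the result}
Now the interaction is supported by the lines $\R\times\{(2\pi j,0)\}$,
$j\in\Z$, each carrying the coupling $\sigma$. Restriction to these lines
is a bounded operator $\gamma:H^2(\R^3)\to\ell_2(\Z;L_2(\R))$. The
Hamiltonian is again defined by \eqref{eq:krein}, see
\cite[Sec.~7.1]{EFr}. This time $T(z)$ is a matrix of Fourier multipliers.
Its $(j,j')$ entry has symbol $t(z,\xi)$ if $j=j'$, and
$-\frac1{2\pi}K_0(2\pi|j-j'|\sqrt{\xi^2-z})$ otherwise, with the Macdonald
function $K_0$ and the principal root.

\begin{theorem}[Exner--Frank]\label{thm:ac2}
The operator $H$ of the second model has purely absolutely continuous
spectrum.
\end{theorem}

Under the unitary map $(g_j)\mapsto\sum_je^{-2\pi ij\theta}\hat g_j(\xi)$,
$\theta\in[0,1)$, the operator $T(z)$ becomes multiplication by
\begin{align}
t(z,\xi,\theta)
&=t(z,\xi)-\frac1\pi\sum_{j\ge1}\cos(2\pi j\theta)\,
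K_0\big(2\pi j\sqrt{\xi^2-z}\big)\label{eq:bessel}\\
&=b(\theta)-\frac1{4\pi}\sum_{l\in\Z}
\bigg(\frac1{\sqrt{\xi^2+(l+\theta)^2-z}}
-\frac1{\sqrt{1+(l+\theta)^2}}\bigg),\label{eq:series}
\end{align}
where $b(\theta):=t(-1,0,\theta)$ is real, smooth and $1$-periodic. For
$w:=\xi^2-z>0$ the second equality is Poisson's summation formula for
$F(p)=(w+p^2)^{-1/2}-(1+p^2)^{-1/2}$. Indeed, $\int F(p)e^{-isp}\,dp$
equals $-\log w$ for $s=0$, and $2K_0(|s|\sqrt w)-2K_0(|s|)$ for $s\ne0$
by \cite[9.6.21]{AS}. It extends to the other $z$ by analyticity.

For $z\in\C_+$ we have $\im t<0$ by \eqref{eq:series}. Since $K_0$ decays
exponentially, \eqref{eq:bessel} gives $\re t\to+\infty$ as
$|\xi|\to\infty$, uniformly in $\theta$. As in
Subsection~\ref{sec:descr}, formula \eqref{eq:krein} holds on $\C_+$.

\subsection{Complexification}
Only the estimate of the symbol needs a new proof. Fix
$(\lambda_0,k_0,\theta_0)\in\R^3$ such that
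\begin{equation}\label{eq:nonthr2}
k_0\notin\Z,\qquad(n+k_0)^2+(l+\theta_0)^2\ne\lambda_0
\quad\text{for all }n,l\in\Z,
\end{equation}
and put $W':=W\times(\theta_0-\delta,\theta_0+\delta)$.

\begin{lemma}\label{lem:symbol2}
Lemma~\ref{lem:symbol} holds for $t(z,n+k,\theta)$ on $W'$. The
extensions $t_n$ are $C^1$ and holomorphic in $(z,k)$, and the bound on
the derivatives includes $\partial_\theta t_n$.
\end{lemma}

\begin{proof}
Put $u_l:=z-(l+\theta)^2$ and
$w_{nl}:=(n+k-\sqrt{u_l})(n+k+\sqrt{u_l})$. For small $\delta$ the real
parts of both factors are bounded away from zero on $W'$, uniformly in $n$
and $l$. For large $|l|$ this is because $k_0\notin\Z$ and
$\re\sqrt{u_l}\to0$ uniformly. For the finitely many other $l$ it follows
from \eqref{eq:nonthr2} as before. Hence $|w_{nl}|\ge c>0$, and the roots
$\sqrt{w_{nl}}$ in \eqref{eq:series} continue to $W'$.

On the part of $W'$ where $|\im k|\le\eta$ we have
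$|w_{nl}|\ge c_\eta(1+n^2+l^2)$. There $\re w_{nl}>0$ for large $|l|$, so
that the continued root is the principal one. Thus the continued series
converges locally uniformly. The first derivatives of its terms are
$O((1+l^2)^{-1})$ uniformly in $n$, which gives the bound on the
derivatives.

To prove \eqref{eq:growth}, put $r:=|(n+k)^2-z|^{1/2}$ and
$p_l:=|l+\theta|$. Whatever the branches are,
\[
\re t_n\ge b(\theta)-\frac1{4\pi}\sum_l
\big(|w_{nl}|^{-1/2}-(1+p_l^2)^{-1/2}\big),
\qquad|w_{nl}|\ge|p_l-r|\,(p_l+r).
\]
A term with $p_l>2r+2$ is at most
$(p_l-r)^{-1}-(p_l+1)^{-1}\le2(1+r)p_l^{-2}$, so the sum of these terms is
bounded above by a constant. At most four indices satisfy $|p_l-r|<1$, and
all the others have $p_l+r\ge(1+r)/2$. Therefore
\[
\sum_{p_l\le2r+2}|w_{nl}|^{-1/2}
\le\frac4{\sqrt c}+\frac{C}{\sqrt{1+r}}\sum_{1\le j\le r+2}\frac1{\sqrt j}
\le C',
\]
whereas $\sum_{p_l\le2r+2}(1+p_l^2)^{-1/2}\ge2\log(1+r)-C$. Since
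$1+r\ge c'(1+|n+k|)$, we obtain \eqref{eq:growth}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ac2}}
Define $M(z,k,\theta)$, the regular points and the closed set
$K(N)\subset\R^2$ as before, with $(k,\theta)$ in place of $k$. Fix
$\theta_0$. By Lemma~\ref{lem:symbol2} the construction of
Subsection~\ref{sec:det} applies on $W'$, with $B^{-1}$ holomorphic in
$(z,k)$ and continuous in all variables. So a real point
$(\lambda,k,\theta_0)$ is regular if $h(\lambda,k,\theta_0)\ne0$, and
Lemma~\ref{lem:zeros} applies to $h(\cdot,\cdot,\theta_0)$. The $k_0$ that
violate \eqref{eq:nonthr2} for some $\lambda_0\in N$ form a null set.
Hence each section $\{k:(k,\theta_0)\in K(N)\}$ is null, and so is $K(N)$
by Fubini's theorem.

In Subsection~\ref{sec:red} we now take
\[
X:=\{(\xi,\theta,p)\in\R^3:\ (\xi,\theta)\in K(N)\ \text{ or }\
\xi^2+\theta^2+p^2\in N\},
\]
and let $L$ be the projection of the support of $\hat f$ onto the
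$(\xi,\theta)$-plane. For $u=R_0(z)f$ the transform of $\gamma u$ is a
constant multiple of $\sum_l\int\hat u(\xi,l+\theta,p)\,dp$, by Poisson's
formula, so it vanishes outside $L+\Z^2$. Since $\|M(z,k,\theta)^{-1}\|$
is $\Z^2$-periodic in $(k,\theta)$, the estimate \eqref{eq:local} holds
for $g=\gamma u$ with the supremum over $L$. The rest of the proof is
unchanged.\qed

\section{The negative spectrum}\label{sec:neg}

The operators $M$ also give the description of the negative spectrum found
in \cite{EFr}.

\begin{proposition}
In both models the negative spectrum of $H$ is a non-empty finite union of
intervals.
\end{proposition}

\begin{proof}
We use a general property of Kre\u\i n's formula, the main result of
\cite{CFP}: a real point $\lambda$ of the resolvent set of $H_0$ lies in
the resolvent set of $H$ if and only if $T(\lambda)+\sigma$ is invertible.

For $\lambda<0$ the operator $M(\lambda,k)$ is self-adjoint and bounded
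below, with compact resolvent. Its eigenvalues
$\nu_1\le\nu_2\le\dots$ are continuous in $(\lambda,k)$, periodic in $k$
and decreasing in $\lambda$. As $|\xi|\to\infty$ we have
$t(\lambda,\xi)\to+\infty$ uniformly in $\lambda<0$. By the min-max
principle there is thus a $J$ with $\nu_j\ge1$ for all $j>J$, $\lambda<0$
and $k$. Hence the negative spectrum is the union of the sets
\[
\{\lambda<0:\ \min_k\nu_j(\lambda,k)\le0\le\max_k\nu_j(\lambda,k)\},
\qquad j\le J,
\]
which are intervals by monotonicity. The first is non-empty, because
$\nu_1(\lambda,0)$ is positive for large $-\lambda$, while
$\nu_1(\lambda,0)\le t(\lambda,0)+\|S\|\to-\infty$ as $\lambda\uparrow0$.

In the second model replace $k$ by $(k,\theta)$. The monotonicity of the
symbol and its divergence as $\lambda\uparrow0$ follow from
\eqref{eq:series}, and its growth follows from \eqref{eq:bessel}.
\end{proof}

\end{document}
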